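\documentclass[reqno,12pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{oldthm}{\bf Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\theoremstyle{definition}
\newtheorem{remark}{\bf Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Lw}{L^q_{w(p,q)}}
\newcommand{\lw}{l^q_{w(p',q)}}
\newcommand{\mean}{\mathbf{m}}

\begin{document}

\title[The Hardy--Littlewood theorem for multiple series]{The Hardy--Littlewood theorem for multiple series\\ under sharp general monotonicity conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Hardy--Littlewood theorem in every dimension for complex Fourier coefficients whose mixed variation over dyadic rectangles is dominated by the Hilbert matrix applied to their moduli. This class contains Oganesyan's two-dimensional classes, and also a class for which the theorem had been claimed to fail. We then determine exactly which averaging majorants, which $s$-variations and which rearrangement-invariant spaces can be used in the theorem. We also treat exponents below one.
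\end{abstract}
\maketitle

\section{Introduction}

For $p\neq2$ the $L_p$ norm of a function cannot be read off from the moduli of its Fourier coefficients. Hardy and Littlewood \cite{HL} found that it can if the coefficients are regular: when $a_n\downarrow0$, the sum $f$ of $\sum a_n\cos nx$ or $\sum a_n\sin nx$ satisfies $\|f\|_p^p\asymp\sum a_n^pn^{p-2}$ for $1<p<\infty$. We ask how little regularity is needed for this, in any number of variables.

Let $\T^d=[-\pi,\pi]^d$, $\Pi(x)=|x_1\cdots x_d|$ and $\br{k}=k_1+\dots+k_d$. Inequalities between vectors are coordinatewise. With $\sin^{(0)}=\sin$ and $\sin^{(1)}=\cos$, consider the series
\begin{equation}\label{series}
\sum_{n\in\N^d}\ \sum_{\sigma\in\{0,1\}^d}a_n^\sigma\prod_{i=1}^d\sin^{(\sigma_i)}(n_ix_i),\qquad a_n^\sigma\in\mathbb C.
\end{equation}
We regard $a_n=(a_n^\sigma)_\sigma$ as one vector, with $|a_n|=\sum_\sigma|a_n^\sigma|$. We call $a$ the sequence of Fourier coefficients of $f\in L_1(\T^d)$ if $a_n^\sigma=\pi^{-d}\int f(x)\prod_i\sin^{(\sigma_i)}(n_ix_i)\,dx$ for $n\in\N^d$; this says nothing about the terms with a zero frequency. Put $\Delta_ia_n=a_n-a_{n+e_i}$ and $\Delta=\Delta_1\cdots\Delta_d$. The weighted Hardy--Littlewood relation is
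\begin{equation}\label{HL}
\|f\|_{\Lw}:=\big\|\Pi(x)^{\frac1p-\frac1q}f(x)\big\|_{L_q(\T^d)}\asymp\big\|\Pi(n)^{\frac1{p'}-\frac1q}|a_n|\big\|_{l_q(\N^d)}=:\|a\|_{\lw},
\end{equation}
where $1/p+1/p'=1$. The classical case is $q=p$. The signs $\lesssim$ and $\asymp$ denote one-sided and two-sided estimates whose constants depend only on the fixed parameters and on the constant $C$ in the monotonicity condition. Constants in $O(\cdot)$ may depend on $a$ and $f$. All sequences of coefficients are assumed to satisfy
\begin{equation}\label{zero}
a_n\to0\quad\text{as }\br{n}\to\infty.
\end{equation}

\subsection*{One variable}
Sagher \cite{S} proved \eqref{HL} for monotone coefficients. Tikhonov \cite{T} introduced the general monotone sequences, defined by
\begin{equation}\label{gm}
\sum_{m=n}^{2n}|\Delta a_m|\le C|a_n|,
\end{equation}
and larger majorants were later used for nonnegative coefficients (see, e.g., \cite{DT2}). For coefficients of variable sign one has the following result \cite{DMT}.

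\begin{oldthm}[Dyachenko, Mukanov, Tikhonov, 2020]
Let the sine and the cosine coefficients of $f\in L_1(\T)$ be real, and let each of the two sequences satisfy $\sum_{m=n}^{2n}|\Delta a_m|\le C\sum_{n/\lambda\le m\le\lambda n}|a_m|/m$ for some $\lambda>1$. If $f$ has mean zero, then \eqref{HL} holds for $1<p<\infty$ and $1\le q\le\infty$.
\end{oldthm}

Mukanov and Nursultanov \cite{MN} treated complex coefficients for $q=p$. Their majorants are nonlocal and are built from moduli of averages of $a$, rather than from averages of $|a|$. For cosine series with monotone coefficients, Rodin \cite{R} gave a criterion for a theorem of this type to hold in a symmetric space.

\subsection*{Several variables}
M\'oricz \cite{M} obtained \eqref{HL} with $q=p$ for double sequences with $\Delta a\ge0$. This was extended in \cite{DT} as follows (see also \cite{YZZ}).

\begin{oldthm}[Dyachenko, Tikhonov, 2008]\label{B}
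Relation \eqref{HL} holds with $1<q=p<\infty$ for double sine or cosine series whose coefficients are nonnegative and satisfy
\[
\sum_{m\ge k}\sum_{n\ge l}|\Delta a_{mn}|\le C\Big(a_{kl}+\sum_{m\ge k}\frac{a_{ml}}m+\sum_{n\ge l}\frac{a_{kn}}n+\sum_{m\ge k}\sum_{n\ge l}\frac{a_{mn}}{mn}\Big)<\infty.
\]
\end{oldthm}

Oganesyan \cite[Th.~1]{O} removed positivity for two classes with pointwise majorants.

\begin{oldthm}[Oganesyan, 2023]\label{C}
Let $d=2$, $1<p<\infty$ and $1\le q\le\infty$. Then \eqref{HL} holds if each of the four sequences $a^\sigma$ is real and satisfies the corner condition
\[
\sum_{m=k}^{2k}\sum_{n\ge l}|\Delta a_{mn}|+\sum_{m\ge k}\sum_{n=l}^{2l}|\Delta a_{mn}|\le C\beta_{kl},
\]
either with $\beta_{kl}=|a_{kl}|$ or with $\beta_{kl}=|a_{2k,l}|$.
\end{oldthm}

In \cite[Th.~2]{O} it is asserted that the corner cannot be reduced to a rectangle: for $p>2$ and $q\ge p$, the lower bound for the norm of $f$ is said to fail under the condition
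\begin{equation}\label{rect}
\sum_{m=k}^{2k}\sum_{n=l}^{2l}|\Delta a_{mn}|\le C|a_{2k,l}|.
\end{equation}

The closest later work is that of Tokmagambetov \cite{To} on Fourier transforms in $\mathbb R^d$. He considers complex functions $g$ whose mixed variation over each region $\{|y_i|\ge|x_i|\text{ for all }i\}$ is finite and is at most $C$ times the integral of $|g|/\Pi$ over a dilate of that region. He proves the analogue of \eqref{HL} for $1<p,q<\infty$, provided that $g$ is integrable or has finite weighted norm.

\subsection*{The results}
We keep only a rectangle on the left of the monotonicity condition, and we allow all the coefficients on the right. We write $a\in GM^h$ if
\begin{equation}\label{gmh}
v_n:=\sum_{n\le m\le 2n}|\Delta a_m|\le C\sum_{m\in\N^d}\frac{|a_m|}{(m_1+n_1)\cdots(m_d+n_d)},\qquad n\in\N^d,
\end{equation}
and $v_n=O(1)$. The letter $h$ refers to the Hilbert matrix. The requirement $v_n=O(1)$ is automatic unless the series in \eqref{gmh} diverges, in which case \eqref{gmh} says nothing. The class $GM^h$ contains the classes of Theorems A--C and the sequences satisfying \eqref{rect} (Remark \ref{incl}). Its members need not have bounded variation.

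\begin{theorem}\label{main}
Let $d\ge1$, $1<p<\infty$, $0<q\le\infty$ and $a\in GM^h$.

a) If $q\ge1$ and $a$ is the sequence of Fourier coefficients of $f\in L_1(\T^d)$, then
\[
\|a\|_{\lw}\lesssim\|f\|_{\Lw}.
\]

b) If $\|a\|_{\lw}<\infty$, then \eqref{series} converges by rectangles at all $x\in\T^d$ with $\Pi(x)\ne0$, it is the Fourier series of its sum $f$, and
\[
\|f\|_{\Lw}\lesssim\|a\|_{\lw}.
\]

c) If $\sum_n|\Delta a_n|<\infty$, then the sum $f$ of \eqref{series}, integrable or not, satisfies \eqref{HL}.
\end{theorem}

In particular, \cite[Th.~2]{O} is incorrect. We locate the error in Remark \ref{error}. The restriction $q\ge1$ in part a) cannot be removed, even for positive sequences satisfying \eqref{gm} (Theorem \ref{smallq}).

The next three theorems say how far one can change the right-hand side of \eqref{gmh}, its left-hand side, and the space. A \emph{grid} is a family of boxes $J_1\times\dots\times J_d$, where each $J_i$ runs through a family of disjoint intervals. For $k\in\Z_+^d=\{0,1,\dots\}^d$ and $1\le s<\infty$, put $Q_k=\N^d\cap\prod_i[2^{k_i},2^{k_i+1})$ and
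\[
Y_k=2^{-\br{k}}\sum_{n\in Q_k}|a_n|,\qquad
V_k(s)=\sup_{\text{grids }\mathcal G}\Big(\sum_{B\in\mathcal G}\Big|\sum_{n\in B\cap Q_k}\Delta a_n\Big|^s\Big)^{1/s}.
\]
Thus $V_k(s)$ is the mixed $s$-variation of $a$ on $Q_k$. It decreases in $s$, and $V_k(1)=\sum_{Q_k}|\Delta a_n|$.

Given any kernel $\kappa:\Z^d\to[0,\infty)$ with $\kappa(0)>0$, set
\[
(Ku)_k=\sum_{j\in\Z_+^d}\kappa(j-k)u_j,\qquad\widehat\kappa(t)=\sum_{j\in\Z^d}\kappa(j)2^{-t\br{j}}.
\]
Let $\theta$ be the infimum of those $t\in(0,1)$ for which $\widehat\kappa(t)<\infty$, and let $\theta=1$ if there are none. We write $a\in GM_s(\kappa)$ if
\begin{equation}\label{gmk}
V_k(s)\le C(KY)_k\quad\text{for all }k,\qquad V_k(s)=O(2^{-\theta\br{k}}).
\end{equation}
For $\kappa_0(j)=\prod_i\min(1,2^{j_i})$ we have $\theta=0$ and $GM_1(\kappa_0)=GM^h$ (Remark \ref{incl}).

\begin{theorem}\label{majorants}
Let $1<p<\infty$, $1\le q\le\infty$ and $(p,q)\ne(2,2)$. Parts a) and b) of Theorem \ref{main} both hold for $GM_1(\kappa)$, with constants depending only on $d,p,q,\kappa,C$, if and only if $\widehat\kappa(1/p')<\infty$.
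\end{theorem}

In the excluded case, \eqref{HL} follows from Parseval's identity. As an example, take $\kappa(j)=\prod_i\min(2^{\theta j_i},2^{\lambda j_i})$ with $0\le\theta<\lambda\le1$. Then the exact range is $\theta<1/p'<\lambda$, and the second condition in \eqref{gmk} follows from the first whenever the majorant is finite.

\begin{theorem}\label{variation}
Let $1<p<\infty$, $1\le q\le\infty$ and $1\le s<\infty$. Part a) of Theorem \ref{main} holds for $GM_s(\kappa_0)$. Moreover, the following are equivalent:

(i) for every $a\in GM_s(\kappa_0)$ with $\|a\|_{\lw}<\infty$, the series \eqref{series} is the Fourier series of a function $f$ with $\|f\|_{\Lw}\lesssim\|a\|_{\lw}$;

(ii) $\dfrac1p<\dfrac1s+\min\Big(\dfrac12,\dfrac1q\Big)$.
\end{theorem}

So the classical relation, with $q=p$, holds for all $1<p<\infty$ exactly when $s\le2$. The use of $s$-variation on dyadic blocks is suggested by the multiplier theorem of Coifman, Rubio de Francia and Semmes \cite{CRS}.

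By a \emph{lattice quasi-norm} we mean a functional on nonnegative measurable functions, with values in $[0,\infty]$, that is monotone and homogeneous, vanishes only on null functions, satisfies $\|g+h\|\le\rho(\|g\|+\|h\|)$ for some $\rho\ge1$, and has the Fatou property: $g_r\uparrow g$ implies $\|g_r\|\uparrow\|g\|$. It is applied to other functions through their moduli. For $x\in\T^d$ put
\[
A(x)=\Pi(n)|a_n|,\ \text{ where }n_i=\lfloor\pi/|x_i|\rfloor,\qquad\quad
Hg(x)=\int_{\T^d}\frac{|g(y)|\,dy}{\prod_i(|x_i|+|y_i|)}.
\]
Note that $\|A\|_{\Lw}\asymp\|a\|_{\lw}$. Finally, let $I_k=\{x:\ \pi2^{-k_i-1}<|x_i|\le\pi2^{-k_i}\text{ for all }i\}$.

\begin{theorem}\label{spaces}
Let $\|\cdot\|_X$ be a lattice quasi-norm on $\T^d$. If $H$ is bounded on $X$, then parts a) and b) of Theorem \ref{main} hold for $GM^h$ with $\|A\|_X$ and $\|f\|_X$ in place of the two weighted norms.

Conversely, let $\|\cdot\|_X$ be a norm for which the operator of averaging over the sets $I_k$ is bounded. If part b) holds in this form, then $H$ is bounded on $X$.
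\end{theorem}

This covers the Lorentz spaces $L_{p,q}(\T^d)$ with $1<p<\infty$ and $0<q\le\infty$. In a rearrangement-invariant Banach function space, the theorem holds if and only if both Boyd indices lie in $(0,1)$ (Remark \ref{boyd}).

The proof compares $a$ with its averages over small boxes and absorbs the error. Estimates of such averages in terms of $f$ go back to Sagher \cite{S} and Nursultanov \cite{N}, and absorption of the oscillation over small boxes is used in \cite[Sec.~7]{To}. The difficulty is that the quantity to be absorbed may be infinite, and in our classes even the variation of $a$ is not known to be finite. Lemma \ref{decay} overcomes this by producing some power decay of $Y$, and Lemma \ref{absorb} upgrades that decay to the sharp bound. Section 2 contains the positive results and Section 3 the necessity statements.

\section{Proof of the Hardy--Littlewood theorem for $GM^h$ and related classes}

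We write $V=\{V_k(s)\}$, where $s=1$ for the class $GM^h$. Inequalities between sequences are termwise. Let $\alpha=1/p'$ and $w_k=2^{-\br{k}}$. Let $S$ be the operator $K$ with kernel $\kappa_0$:
\[
(Su)_k=\sum_jS(k,j)u_j,\qquad S(k,j)=\prod_i\min(1,2^{j_i-k_i}).
\]
For $u\ge0$ we have $u_k\le\sum_{j\ge k}u_j\le(Su)_k$. Also $\widehat\kappa_0(t)<\infty$ for $0<t<1$. Put $\|u\|_*=\|2^{\alpha\br{k}}u_k\|_{l_q}$. By direct computation and by Young's inequality,
\begin{equation}\label{young}
Kw^t\le\widehat\kappa(t)w^t,\qquad\|Ku\|_*\le\widehat\kappa(\alpha)\|u\|_*\quad(q\ge1).
\end{equation}
Since $\kappa_0(j)2^{-\alpha\br{j}}$ decays exponentially, $S$ is bounded in $\|\cdot\|_*$ for $q<1$ too.

Let $Y^{(q)}_k$ be the $q$-mean of $|a_n|$ over $Q_k$, and let $F_k^{(q)}$ be the $q$-mean of $|f|$ over $I_k$ multiplied by $|I_k|=\pi^dw_k$. Thus $Y=Y^{(1)}$, and we write $F_k=F_k^{(1)}=\int_{I_k}|f|$. Both means increase with $q$, and
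\begin{equation}\label{norms}
\|a\|_{\lw}\asymp\|Y^{(q)}\|_*,\qquad\|f\|_{\Lw}\asymp\|F^{(q)}\|_*.
\end{equation}

\begin{remark}\label{incl}
Let $s=1$. For $n\in Q_k$ the series in \eqref{gmh} is comparable to $(SY)_k$, and $v_n\le\sum_{j-k\in\{0,1\}^d}V_j$. Also $V_k\le v_n$ for $n=(2^{k_1},\dots,2^{k_d})$. Neighbouring terms of $SY$ are comparable, so $GM^h=GM_1(\kappa_0)$.

Next, each $m\in Q_k$ lies in $[n,2n]$ for at least $2^{\br{k}-d}$ points $n$, all of them in $\widetilde Q_k=\N^d\cap\prod_i[2^{k_i-1},2^{k_i+1})$. Hence $V_k$ is at most a constant times the mean of $v$ over $\widetilde Q_k$. For each majorant in Theorems A--C, \eqref{gm} and \eqref{rect}, the mean over $\widetilde Q_k$ is $\lesssim(SY)_k$. In all these cases $v$ is bounded, by \eqref{zero} or, in Theorem \ref{B}, by the finiteness of the variation. So all these sequences lie in $GM^h$. Finally, if every $a^\sigma$ is in $GM^h$, then so is $a$.
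\end{remark}

The first lemma is the usual Abel transformation (cf.\ \cite{DT,O}).

\begin{lemma}\label{abel}
Let $s=1$ and $\sum|\Delta a_n|<\infty$. Then \eqref{series} converges by rectangles wherever $\Pi(x)\ne0$, and its sum $f$ satisfies $F^{(\infty)}\lesssim SV$. If $f\in L_1$, then \eqref{series} is its Fourier series.
\end{lemma}

\begin{proof}
By \eqref{zero}, $a_n=\sum_{m\ge n}\Delta a_m$. So the partial sum over $n\le N$ equals
\[
\sum_\sigma\sum_m\Delta a_m^\sigma\prod_i\sum_{n_i\le\min(m_i,N_i)}\sin^{(\sigma_i)}(n_ix_i).
\]
The product is at most $\prod_i\min(m_i,\pi/|x_i|)$ in modulus, which is $\lesssim2^{\br{k}}S(k,j)$ for $m\in Q_j$ and $x\in I_k$. This gives the estimate and, by dominated convergence, the convergence.

It also shows that the partial sums multiplied by $\prod_i(1-e^{-\ii x_i})$ converge boundedly. Let $c_m$, $m\in\Z^d$, be the coefficients of \eqref{series} in exponential form. If $f\in L_1$, it follows that $\Delta(\widehat f-c)=0$ on $\Z^d$. Since $\widehat f-c$ tends to zero at infinity, it vanishes.
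\end{proof}

\begin{lemma}\label{osc}
For every $s\in[1,\infty)$ we have $Y^{(\infty)}\le SV$. If $a$ is the sequence of Fourier coefficients of $f\in L_1$, then
\begin{equation}\label{key}
Y\le d\eps\,SV+c_d\,\eps^{-sd}SF,\qquad0<\eps\le1.
\end{equation}
\end{lemma}

\begin{proof}
Fix $k$ and let $Q_k^*=\N^d\cap\prod_i[2^{k_i},2^{k_i+2})$. For a sequence $b$ on $Q_k^*$, let $\omega(b)$ be its largest $s$-variation along a line parallel to an axis. That is, $\omega(b)$ is the maximum of $(\sum_r|b_{n^r}-b_{n^{r+1}}|^s)^{1/s}$ over ordered points $n^1,n^2,\dots$ of $Q_k^*$ on such a line.

For $N\in\N^d$ with $N_i\ge2^{k_i+2}$ and for $n\in Q_k^*$, put
\begin{equation}\label{bN}
b^N_n=\sum_{m:\ n_i\le m_i<N_i}\Delta a_m=\sum_{\Omega\subset\{1,\dots,d\}}(-1)^{|\Omega|}a_{n(\Omega,N)},
\end{equation}
where $n(\Omega,N)$ is $n$ with $n_i$ replaced by $N_i$ for $i\in\Omega$. The increments of $b^N$ along a line are the sums of $\Delta a$ over the boxes of a grid. Cutting the boxes by the blocks $Q_j$ and using Minkowski's inequality, we get
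\begin{equation}\label{omega}
\max\Big(\max_{Q_k^*}|b^N|,\ \omega(b^N)\Big)\le\sum_{j:\ 2^{k_i}\le2^{j_i}\le N_i}V_j.
\end{equation}
By \eqref{zero}, $b^N\to a$ on $Q_k^*$ as $\min_iN_i\to\infty$. Hence $Y_k^{(\infty)}\le(SV)_k$ and $\omega(a)\le(SV)_k$.

For $\ell\in\N^d$, let $(M_\ell a)_n$ be the mean of $a_{n+m}$ over $0\le m_i<\ell_i$. Summing geometric progressions, we find that, for all $n$,
\begin{equation}\label{aver}
|(M_\ell a)_n|\lesssim\int_{\T^d}|f(x)|\prod_i\min\Big(1,\frac{\pi}{\ell_i|x_i|}\Big)dx\lesssim\sum_jF_j\prod_i\min\Big(1,\frac{2^{j_i}}{\ell_i}\Big).
\end{equation}
Take $\ell_i=\lceil\eps^s2^{k_i}\rceil$. Then the last sum is at most $\eps^{-sd}(SF)_k$.

Let $0\le m_i<\ell_i$, so that $m_i\le\eps^s2^{k_i}$. On a line in the $i$th direction, sorting $n_i$ by residues modulo $m_i$ gives
\[
\sum_{2^{k_i}\le n_i<2^{k_i+1}}|b_n-b_{n+m_ie_i}|^s\le m_i\,\omega(b)^s.
\]
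By H\"older's inequality, the mean of $|b_n-b_{n+m_ie_i}|$ over these $n_i$ is at most $\eps\,\omega(b)$. Changing one coordinate at a time, we see that the mean of $|b-M_\ell b|$ over $Q_k$ is at most $d\eps\,\omega(b)$. Since $a=(b-M_\ell b)+(a-b)-M_\ell(a-b)+M_\ell a$, we obtain, for every $b$,
\begin{equation}\label{general}
Y_k\le d\eps\,\omega(b)+2\max_{Q_k^*}|a-b|+c_d\,\eps^{-sd}(SF)_k.
\end{equation}
The choice $b=a$ gives \eqref{key}.
\end{proof}

For $a\in GM^h$ the term $SV$ in \eqref{key} could be infinite. A different choice of $b$ avoids it.

\begin{lemma}\label{decay}
Let $a$ be the sequence of Fourier coefficients of $f\in L_1$, and let $0\le\theta<\beta<1$. If $V=O(w^\theta)$ and $F=O(w^\beta)$, then $Y=O(w^t)$ with $t=\theta+\frac{\beta-\theta}{sd+2}$.
\end{lemma}

\begin{proof}
By \eqref{young}, $SF=O(w^\beta)$. Fix $k$, put $J=\br{k}+2$, and let $b$ be the mean of the sequences $b^N$ over $N\in Q_{(J,\dots,J)}$. By \eqref{omega}, $\omega(b)=O(J^dw_k^\theta)$.

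The term $\Omega=\varnothing$ in \eqref{bN} is $a_n$. For $\Omega\ne\varnothing$, the mean of $a_{n(\Omega,N)}$ over $N$ is a value of $M_\ell a$, where $\ell_i=2^J$ for $i\in\Omega$ and $\ell_i=1$ otherwise. By \eqref{aver}, it is bounded by a constant times a term $(SF)_j$ with $\br{j}\ge J$. Therefore $\max_{Q_k^*}|a-b|=O(w_k^\beta)$, and \eqref{general} gives
\[
Y_k=O\big(\eps J^dw_k^\theta+\eps^{-sd}w_k^\beta\big)
\]
uniformly in $k$ and $\eps$. With $\delta=(\beta-\theta)/(sd+1)$ and $\eps=w_k^\delta$, this is $O(J^dw_k^{\theta+\delta})=O(w_k^t)$.
\end{proof}

\begin{lemma}\label{absorb}
Let $\|\cdot\|$ be a lattice quasi-norm on $\Z_+^d$ with constant $\rho$. Let $T$ be an operator with a nonnegative matrix such that $\|Tu\|\le B\|u\|$ for all $u\ge0$ and $Tw^t\le Bw^t$. If $u,g\ge0$, $u=O(w^t)$ and $u\le\delta Tu+g$ with $0<\delta\le(2\rho B)^{-1}$, then $\|u\|\le2\rho\|g\|$.
\end{lemma}

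\begin{proof}
Iteration gives $u\le\sum_{r<R}(\delta T)^rg+(\delta T)^Ru$, and the last term is $O(2^{-R}w^t)$. Hence $u\le\sum_{r\ge0}(\delta T)^rg$, and $\|u\|\le\sum_r\rho^{r+1}(\delta B)^r\|g\|\le2\rho\|g\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and of sufficiency in Theorem \ref{majorants}]
a) We prove this part for every class $GM_s(\kappa)$ with $\widehat\kappa(\alpha)<\infty$, which also gives the first assertion of Theorem \ref{variation}. We may assume that the norm of $f$ is finite. Since $q\ge1$, we have $\|F\|_*\lesssim\|f\|_{\Lw}$, and so $F=O(w^\alpha)$.

There is $t\in(0,\alpha]$, depending only on the parameters, with $\widehat\kappa(t)<\infty$ and $Y=O(w^t)$. Indeed, $\theta\le\alpha$. If $\theta=\alpha$, then $Y\le SV=O(w^\alpha)$. If $\theta<\alpha$, then Lemma \ref{decay} gives $t\in(\theta,\alpha)$, and $\widehat\kappa(t)<\infty$ because $\widehat\kappa$ is convex.

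By \eqref{key} and \eqref{gmk}, $Y\le dC\eps\,SKY+c_d\,\eps^{-sd}SF$. In view of \eqref{young}, Lemma \ref{absorb} applies to $T=SK$ once $\eps$ is small in terms of the parameters and $C$. Thus $\|Y\|_*\lesssim\|SF\|_*$, and
\[
\|a\|_{\lw}\lesssim\|Y^{(\infty)}\|_*\le\|SV\|_*\lesssim\|Y\|_*\lesssim\|SF\|_*\lesssim\|f\|_{\Lw}.
\]

b) We claim that $\|Y\|_*\lesssim\|Y^{(q)}\|_*$. This is clear for $q\ge1$. Let $q<1$ and $a\in GM^h$. For every $\delta>0$,
\begin{equation}\label{interp}
Y\le\big(Y^{(\infty)}\big)^{1-q}\big(Y^{(q)}\big)^q\le\delta Y^{(\infty)}+\delta^{1-1/q}Y^{(q)}.
\end{equation}
Since $a$ is bounded, the first inequality gives $Y=O(w^{q\alpha})$. Since $Y^{(\infty)}\le SV\lesssim S^2Y$, the second inequality and Lemma \ref{absorb} prove the claim.

It follows that $\|SV\|_*\lesssim\|Y\|_*\lesssim\|a\|_{\lw}<\infty$. In particular, $SV$ and $V$ are summable. By Lemma \ref{abel} the series converges and $F^{(\infty)}\lesssim SV$. Hence $f\in L_1$, the series is its Fourier series, and $\|f\|_{\Lw}\lesssim\|SV\|_*$.

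c) By b), it suffices to estimate the norm of $a$ when that of $f$ is finite. If $q\ge1$, then $f\in L_1$, and we apply Lemma \ref{abel} and part a).

Let $q<1$. Inequality \eqref{interp} also holds with $F$ in place of $Y$, and $F^{(\infty)}\lesssim SV\le\sum|\Delta a_n|$. Hence $F=O(w^{q\alpha})$. So $f\in L_1$, and $a$ is its sequence of Fourier coefficients by Lemma \ref{abel}. Lemma \ref{decay} gives $Y=O(w^t)$ with $t=q\alpha/(d+2)$. Now insert the analogue of \eqref{interp} for $F$, with $\delta=\eps^{d+1}$, into \eqref{key}. This yields
\[
Y\le c\,\eps\,S^3Y+c(\eps)\,SF^{(q)},
\]
where $c$ depends only on $d$ and $C$. By Lemma \ref{absorb}, $\|Y\|_*\lesssim\|F^{(q)}\|_*$, and we finish as in a).
\end{proof}

\begin{remark}\label{error}
The sequence constructed in the proof of \cite[Th.~2]{O} does not satisfy \eqref{rect}. Take $k$ large and $l=\lceil2^{(k^2+3k)p'}\rceil-1$. With $\gamma=1/p'$, the definition given there yields
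\[
|a_{kl}|=k^{-\gamma}2^{-k^2-3k},\qquad|a_{k,l+1}|=2^{-2k-4}|a_{kl}|,
\]
and $|a_{mn}|=m^{-3-\gamma}n^{-1/p'}\asymp k^{-3}|a_{kl}|$ for $k<m\le2k$ and $n\in\{l,l+1\}$. So the single term $|\Delta a_{kl}|$ is already of order $k^3|a_{2k,l}|$. The slip is in Case 2 of that proof, where the exponent $-k(k+1)-m_0$ should be $-k(k+1)-2m_0$.
\end{remark}

For $s>1$ we replace Lemma \ref{abel} by the classical device of applying the Hausdorff--Young inequality to differences.

\begin{lemma}\label{HY}
Let $\max(2,s')\le r\le\infty$ and $\gamma=1/r'-1/s$. Let $f_j$ be the polynomial \eqref{series} with coefficients $\sum_{m\in Q_j,\,m\ge n}\Delta a_m$ in place of $a_n$. Then the $r$-mean of $|f_j|$ over $I_k$ is
\[
\lesssim2^{\br{k}}V_j\prod_i\min\big(2^{\gamma(j_i-k_i)},2^{j_i-k_i}\big).
\]
\end{lemma}

\begin{proof}
Since $I_k$ is symmetric in each variable, it suffices to treat $\sum_{n\in\N^d}c_ne^{\ii n\cdot x}$, where $c$ is one scalar component of the coefficients. Note that $c_n=0$ unless $n_i<2^{j_i+1}$ for all $i$. Renumber the variables so that $k_i\le j_i$ exactly for $i\le\nu$, and split $n=(n',n'')$, $x=(x',x'')$ and $k=(k',k'')$ accordingly. Fix $n''$ and put
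\[
g(x')=\sum_{n'}c_{n',n''}e^{\ii n'\cdot x'},\qquad\widetilde g(x')=g(x')\prod_{i\le\nu}\big(1-e^{-\ii2^{k_i}x_i}\big).
\]
On $I_{k'}$ we have $|g|\le|\widetilde g|$. The spectrum of $\widetilde g$ lies in $\prod_{i\le\nu}(-2^{k_i},2^{j_i+1})$. Its coefficient at $n'$ is, up to sign, a component of $\sum_{B\cap Q_j}\Delta a_m$ for a box $B$. For $i\le\nu$, the $i$th side of $B$ is $[n_i,n_i+2^{k_i})$ if $n_i\ge1$, and is $\N$ if $n_i\le0$. For $i>\nu$ it is $[n_i,\infty)$.

If we fix, for each $i\le\nu$, the residue of $n_i$ modulo $2^{k_i}$ and whether $n_i$ is positive, these boxes form a grid. So the $l_s$ norm of the coefficients of $\widetilde g$ is $\lesssim V_j\prod_{i\le\nu}2^{k_i/s}$. As $r'\le\min(2,s)$, the Hausdorff--Young and H\"older inequalities give
\[
|I_{k'}|^{-1/r}\|g\|_{L_r(I_{k'})}\lesssim V_j\prod_{i\le\nu}2^{k_i/r+k_i/s+\gamma j_i}=V_j\prod_{i\le\nu}2^{k_i+\gamma(j_i-k_i)}.
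\]
(For $\nu=0$ this reads $|c_n|\lesssim V_j$.) It remains to sum over the at most $\prod_{i>\nu}2^{j_i+1}$ values of $n''$.
\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(i) in Theorem \ref{variation}]
Take $r=\max(q,2,s')$. Then (ii) means that $\gamma<\alpha$. So the kernel $\kappa(j)=\prod_i\min(2^{\gamma j_i},2^{j_i})$ has $\widehat\kappa(\alpha)<\infty$. By Lemma \ref{HY}, \eqref{norms} and \eqref{young},
\[
\Big\|\sum_j|f_j|\Big\|_{\Lw}\lesssim\|KV\|_*\lesssim\|V\|_*\lesssim\|SY\|_*\lesssim\|a\|_{\lw}.
\]
Since $\Lw\subset L_1$, the series $f=\sum_jf_j$ converges in $L_1$. By \eqref{zero}, the coefficients of the $f_j$ add up to $a$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{spaces}]
Put $\|u\|_E=\|\sum_k2^{\br{k}}u_k\chi_{I_k}\|_X$. If $G_j=\int_{I_j}|g|$, then
\begin{equation}\label{HS}
Hg\asymp2^{\br{k}}(SG)_k\quad\text{on }I_k.
\end{equation}
Hence $\|G\|_E\le\|SG\|_E\lesssim\|g\|_X$. In particular, $S$ is bounded in $\|\cdot\|_E$, say with bound $B\ge1$.

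There is $\beta\in(0,1)$, depending only on $B$ and $d$, such that $\|u\|_E<\infty$ implies $u=O(w^\beta)$. To see this, let $L=\max_ik_i$. Counting the chains $0\le j^1\le\dots\le j^r\le k$, we get
\[
\binom{L+r}{r}u_k\le(S^{r+1}u)_0\le B^{r+1}\|u\|_E/\|\chi_{I_0}\|_X.
\]
Multiplying by $(3B)^{-r}$ and summing over $r\ge0$ gives $u_k=O\big((1-\frac1{3B})^L\big)$. Since $L\ge\br{k}/d$, this proves the assertion.

a) If $\|f\|_X<\infty$, then $F=O(w^\beta)$. So $Y=O(w^{\beta/(d+2)})$ by Lemma \ref{decay}. Now \eqref{key} and Lemma \ref{absorb} with $T=S^2$ give $\|Y\|_E\lesssim\|SF\|_E$. Therefore
\[
\|A\|_X\lesssim\|Y^{(\infty)}\|_E\le\|SV\|_E\lesssim\|Y\|_E\lesssim\|SF\|_E\lesssim\|f\|_X.
\]

b) Since $\int_{I_k}A\asymp Y_k$, we have $\|SV\|_E\lesssim\|Y\|_E\lesssim\|A\|_X<\infty$. So $SV=O(w^\beta)$ is summable. Lemma \ref{abel} shows that the series converges, that it is the Fourier series of its sum, and that $\|f\|_X\lesssim\|SV\|_E$.
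\end{proof}

\section{Sharpness of the results}

A polynomial $\sum_{n\in\N^d}c_ne^{\ii n\cdot x}$ has the form \eqref{series}, with $a_n$ equal to $c_n$ times a fixed vector. So we may use exponentials in the examples. A one-dimensional example gives a $d$-dimensional one after multiplication by $\cos x_2\cdots\cos x_d$. We fix a smooth function $\phi\ge0$ with compact support in $(1,2)$ and $\int\phi=1$. The symbol $\mathbb E$ denotes the mean over independent random signs.

\begin{proof}[Proof of necessity in Theorem \ref{majorants}]
Let $\widehat\kappa(\alpha)=\infty$. In this proof $\|\cdot\|$ is the norm of $\Lw$.

We begin with one-dimensional blocks. Let $g_k(x)=2^{-\alpha k}\sum_n\phi(2^{-k}n)e^{\ii nx}$. For large $k$,
\begin{equation}\label{gk}
|g_k(x)|\lesssim\frac{2^{k/p}}{(1+2^k|x|)^2}\quad(|x|\le3\pi/2),\qquad|g_k(x)|\gtrsim2^{k/p}\quad(|x|\le\pi2^{-k}).
\end{equation}
The first bound follows from two summations by parts. The second holds because the phases $nx$ stay in an arc of fixed length less than $\pi$. For $N=2^\nu\ge2$ define
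\[
\begin{array}{llll}
h(t)=\phi(t)e^{-\ii Nt},&\Gamma=N^{1/p-1/q},&\tau=\nu-1,&\text{if }p\ne q,\\[2pt]
h(t)=N\phi(N(t-1)),&\Gamma=N^{1/p},&\tau=\nu,&\text{if }p=q.
\end{array}
\]
Then $\|h\|_q\ge\|h\|_1=1$. The ratio $\Gamma/\|h\|_q$ is comparable to $N^{1/p-1/q}$ in the first case and to $N^{2/p-1}$ in the second. As $(p,q)\ne(2,2)$, it tends to $0$ or to $\infty$ as $N\to\infty$.

Let $g_k^h$ be defined like $g_k$, with $h$ in place of $\phi$. For $k$ large in terms of $N$,
\begin{equation}\label{blocks}
\|g_k^h\chi_{I_l}\|\lesssim\Gamma\,2^{-|l-k+\tau|/p},\qquad\|g_k^h\chi_{I_{k-\tau}}\|\gtrsim\Gamma,
\end{equation}
with constants independent of $N$. Indeed, by \eqref{gk} these bounds hold for $g_k$ itself with $\Gamma=1$ and $\tau=0$. This settles the case $p=q$, where $|g_k^h|=N^{1/p}|g_{k-\nu}|$. If $p\ne q$, then $g_k^h(x)=g_k(x-x_0)$ with $x_0=N2^{-k}$, and $I_{k-\tau}=\{\pi x_0/4<|x|\le\pi x_0/2\}$. The norm over this set is comparable to $x_0^{1/p-1/q}2^{k/p-k/q}=\Gamma$. On any other $I_l$ we have $2^k|x-x_0|\gtrsim N+2^{k-l}$, so the norm there is $\lesssim2^{(k-l)/p}(N+2^{k-l})^{-2}$. This proves \eqref{blocks}.

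Now choose $L$ with
\[
\sum_{\max_i|j_i|\le L}\kappa(j)2^{-\alpha\br{j}}\ge\|h'\|_1.
\]
Let $\Lambda$ be a cube in $\Z_+^d$, and let $\Lambda'$ consist of the points outside $\Lambda$ at $l_\infty$-distance at most $L$ from it. Take $\Lambda$ so large that $|\Lambda'|^{1/q}\le\min(1,\Gamma)|\Lambda|^{1/q}$; for $q=\infty$ this holds because $\Gamma\ge1$. Then translate $\Lambda$ so that all coordinates of all points of $\Lambda\cup\Lambda'$ are large in terms of $N$. Put
\[
f(x)=\sum_{k\in\Lambda}\pm\,g^h_{k_1}(x_1)\prod_{i\ge2}g_{k_i}(x_i)+\sum_{k\in\Lambda'}\pm\prod_{i\ge1}g_{k_i}(x_i).
\]
The coefficients of the $k$th term, and their mixed differences, are supported in $Q_k$. We have $Y_k\asymp w_k^\alpha$ on $\Lambda\cup\Lambda'$. Also $V_k\lesssim\|h'\|_1w_k^\alpha$ on $\Lambda$, $V_k\lesssim w_k^\alpha$ on $\Lambda'$, and $V_k=0$ elsewhere. By the choice of $L$ and because $\kappa(0)>0$, condition \eqref{gmk} holds with $C$ independent of $N$. By \eqref{norms}, $\|a\|_{\lw}\asymp\|h\|_q|\Lambda|^{1/q}$.

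The norm of a product over $I_l$ is the product of the one-dimensional norms. So the first bound in \eqref{blocks} and Young's inequality give $\|f\|\lesssim\Gamma|\Lambda|^{1/q}$ for all signs. For $k\in\Lambda$, Jensen's inequality in the other signs and the second bound give $\mathbb E\|f\chi_{I_{k-\tau e_1}}\|\gtrsim\Gamma$. Hence $\|f\|\asymp\Gamma|\Lambda|^{1/q}$ for some choice of signs. The ratio of the two sides of \eqref{HL} is then comparable to $\Gamma/\|h\|_q$, so one of the two estimates fails as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(ii) in Theorem \ref{variation}]
Suppose that (ii) fails, so that $s>1$. We may take $d=1$.

Let $q=\infty$, so that $s\ge p$. Consider the cosine series with $a_n=n^{-\alpha}+(-1)^n/n$. Its norm $\|a\|_{\lw}$ is finite, and $V_k(s)\lesssim2^{-\alpha k}+2^{k/s-k}\lesssim2^{-\alpha k}\lesssim(SY)_k$. It is the Fourier series of $\sum n^{-\alpha}\cos nx-\log(2\cos\frac x2)$, which tends to infinity as $x\to\pi$. So (i) fails.

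Let $q<\infty$. For $N=2^\nu$ put
\[
h_N(t)=\pm N^{-1/s}\phi(t)e^{-\ii Nt}\quad(q\ge2),\qquad h_N(t)=N^{-1/s}\sum_{l=N}^{2N-1}\pm\,\phi(Nt-l+1)\quad(q<2),
\]
with all signs independent. Then $|h_N|\lesssim N^{-1/s}$ and $|h_N'|\lesssim N^{1-1/s}$. Write $\widehat h(\xi)=\int h(t)e^{\ii t\xi}dt$, and note that $|\widehat\phi|\gtrsim1$ on $[-1,1]$. Directly for $q\ge2$, and by Khintchine's inequality for $q<2$, we get
\begin{equation}\label{scale}
\mathbb E\int_{N/2}^N\xi^{\frac qp-1}|\widehat h_N(\xi)|^q\,d\xi\gtrsim N^{q\left(\frac1p-\frac1s-\min(\frac12,\frac1q)\right)}\ge1.
\end{equation}
Fix $\nu_0\ge1$ with $\sum_{\nu\ge\nu_0}\|h_{2^\nu}\|_\infty\le1/2$, and let $h=\phi+\sum_{\nu=\nu_0}^{\nu_0+M}h_{2^\nu}$. Uniformly in $M$ and in the signs, $\|h\|_1\asymp\|h\|_\infty\asymp1$ and
\[
|h(t)-h(t')|\lesssim\sum_{\nu\ge0}2^{-\nu/s}\min(1,2^\nu|t-t'|)\lesssim|t-t'|^{1/s}.
\]
So for large $j$ the coefficients of $f(x)=2^{-\alpha j}\sum_nh(2^{-j}n)e^{\ii nx}$ lie in $GM_s(\kappa_0)$ with a uniform constant, and their norm is $\lesssim1$. As $j\to\infty$, $2^{-j/p}f(2^{-j}\xi)\to\widehat h(\xi)$. By Fatou's lemma, (i) would give $\int|\xi|^{q/p-1}|\widehat h|^q\,d\xi\lesssim1$. But by Jensen's inequality and \eqref{scale}, the mean of this integral over the signs is $\gtrsim M$.
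\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{spaces}]
In the notation of \eqref{HS}, the hypothesis on averaging says that $\|G\|_E\lesssim\|g\|_X$. So it suffices to show that $S$ is bounded in $\|\cdot\|_E$.

Let $u\ge0$ have finite support, and let $f=\sum_k\pm u_kD_k$, where $D_k(x)=\sum_{n\in Q_k}e^{\ii n\cdot x}$. In each $Q_k$ the mixed difference of the coefficients vanishes except at the top vertex. Hence $V\le SY$, and part b) gives $\|f\|_X\lesssim\|A\|_X\asymp\|u\|_E$ for all signs.

From $|D_k(x)|=\prod_i|\sin(2^{k_i-1}x_i)/\sin(x_i/2)|$ we get $\int_{I_l}|D_k|\gtrsim S(l,k)$. By the Khintchine and Minkowski inequalities,
\[
\mathbb EF_l\gtrsim\int_{I_l}\Big(\sum_ku_k^2|D_k|^2\Big)^{1/2}\gtrsim\Big(\sum_kS(l,k)^2u_k^2\Big)^{1/2}=:(Uu)_l.
\]
Thus $\|Uu\|_E\lesssim\mathbb E\|F\|_E\lesssim\mathbb E\|f\|_X\lesssim\|u\|_E$. By the Fatou property this extends to all $u\ge0$.

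If the chain $l,j,j',k$ is monotone in every coordinate, then $S(l,j)S(j,j')S(j',k)=S(l,k)$. There are at least $2^{-d}\prod_i(1+|k_i-l_i|)^2$ such chains from $l$ to $k$. Therefore, by the Cauchy--Schwarz inequality,
\[
(U^3u)_l\gtrsim\Big(\sum_kS(l,k)^2u_k^2\prod_i(1+|k_i-l_i|)^2\Big)^{1/2}\gtrsim(Su)_l.
\]
Hence $\|Su\|_E\lesssim\|u\|_E$.
\end{proof}

\begin{remark}\label{boyd}
By Hilbert's inequality in each variable, $H$ is bounded on $L_p(\T^d)$ for $1<p<\infty$. By interpolation it is bounded on $L_{p,q}$ for all $0<q\le\infty$.

Now let $X$ be a rearrangement-invariant Banach function space. Averaging over a partition is a contraction of $X$ \cite[Ch.~2]{BS}. If the Boyd indices of $X$ lie in $(0,1)$, then $H$ is bounded on $X$ by Boyd's interpolation theorem. Conversely, if $g(x)=\psi(|x_1|)$ with $\psi\ge0$, then $Hg(x)\gtrsim\int_0^\pi\psi(t)(|x_1|+t)^{-1}dt$. This dominates both the Hardy operator and its adjoint, and these two are bounded only if the indices lie in $(0,1)$ (see \cite{B} and \cite[Ch.~3, Sec.~5]{BS}).
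\end{remark}

Finally, we show that Theorem \ref{main}a) fails for every $q<1$.

\begin{theorem}\label{smallq}
Let $1<p<\infty$ and $0<q<1$. There is an even function $f\in L_1(\T)$ whose cosine coefficients are positive and satisfy \eqref{gm}, such that $\|f\|_{\Lw}<\infty$ and $\|a\|_{\lw}=\infty$.
\end{theorem}

\begin{proof}
Let $\mean$ denote the mean value over $\T$. We use Fej\'er's lemma: if $u\in L_1(\T)$ and $v$ is continuous and $2\pi$-periodic, then $\mean\big(u(x)v(Nx)\big)\to\mean u\cdot\mean v$ as $N\to\infty$.

\emph{Step 1.} For every $\eta>0$ there is a real even trigonometric polynomial $P$ with
\begin{equation}\label{P}
\widehat P(0)=1,\qquad\mean|P|\le2,\qquad\mean|P|^q\le\eta,\qquad[P]:=\sup_{y>0}\sum_{y\le l\le5y}|\widehat P(l)|\le\frac1{16}.
\end{equation}
We construct it as a product of Riesz type. The polynomial $g_M(x)=M^{-1/2}\sum_{l=1}^M\cos4^lx$ has $\mean g_M=0$, $\mean g_M^2=1/2$ and $\mean g_M^4\le3/4$. For all real $t$,
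\[
|1+t|\le1+t+2t^4,\qquad|1+t|^q\le1+qt-c_qt^2+C_qt^4
\]
with suitable $c_q,C_q>0$. So there is $c>0$ such that, for small $\eps$ and all $M$,
\[
\mean|1+\eps g_M|\le1+2\eps^4,\qquad\mean|1+\eps g_M|^q\le1-2c\eps^2.
\]

Take a large integer $R$ and $\eps=R^{-1/3}$. Put $P_0=1$ and $P_r(x)=P_{r-1}(x)(1+\eps g_M(Nx))$ for $1\le r\le R$, where $M$ and $N>\deg P_{r-1}$ depend on $r$. The coefficients of $P_r-P_{r-1}$ are copies of $\eps\widehat P_{r-1}/(2\sqrt M)$ centred at the points $\pm4^lN$. None of these copies meets $0$, and an interval $[y,5y]$ meets at most two of them. So we can first choose $M$ such that $[P_r-P_{r-1}]\le1/(16R)$ for all admissible $N$. By Fej\'er's lemma we then choose $N$ such that
\[
\mean|P_r|\le(1+3\eps^4)\,\mean|P_{r-1}|,\qquad\mean|P_r|^q\le(1-c\eps^2)\,\mean|P_{r-1}|^q.
\]
Thus $\mean|P_R|\le\exp(3R^{-1/3})$ and $\mean|P_R|^q\le\exp(-cR^{1/3})$. So $P=P_R$ satisfies \eqref{P} for large $R$.

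\emph{Step 2.} Let $\Phi_n$ be the Fej\'er kernel, $\widehat\Phi_n(m)=(1-|m|/n)_+$, and let $n_1=2$. Given $n_k$, choose a polynomial $P^{(k)}$ as in \eqref{P} with $\eta$ small, and then $N_k\ge4n_k$ large, so that
\[
f_k(x)=\Phi_{n_k}(x)P^{(k)}(N_kx)\quad\text{satisfies}\quad\mean|f_k|\le3,\quad\|f_k\|_{\Lw}\le1.
\]
This is possible by Fej\'er's lemma. Then take $n_{k+1}\ge\max\big(2\deg f_k,\,2^{(k+1)^2}\big)$. The function $f=\sum_{k\ge1}2^{-k}f_k$ is integrable, and $\|f\|_{\Lw}^q\le\sum_k2^{-kq}<\infty$.

For $n\ge1$ we have $a_n/2=\widehat f(n)=b_n+z_n$, where
\[
b_n=\sum_k2^{-k}\Big(1-\frac n{n_k}\Big)_+,\qquad z_n=\sum_k2^{-k}\sum_{l\ge1}\widehat{P^{(k)}}(l)\Big(1-\frac{|n-lN_k|}{n_k}\Big)_+.
\]
The sequence $b$ decreases, and $z$ is a sum of triangular bumps. Fix $n$, and let $k_0$ be the least $k$ with $\deg f_k\ge n$. Then $n\le n_{k_0+1}/2$, so $b_n\ge2^{-k_0-2}$. A bump that does not vanish on the integers of $[n,2n+1]$ has $k\ge k_0$ and $4n/(5N_k)\le l\le4n/N_k$. By \eqref{P}, the absolute heights of these bumps add up to at most $2^{-k_0-3}\le b_n/2$. Therefore $|z_n|\le b_n/2$, so that $a_n\ge b_n>0$, and
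\[
\sum_{m=n}^{2n}|\Delta a_m|\le2\sum_{m=n}^{2n}\big(|\Delta b_m|+|\Delta z_m|\big)\le4b_n\le4a_n.
\]
Finally, $a_n\ge2^{-k-1}$ for $n\le n_k/2$. Hence $\|a\|_{\lw}\gtrsim2^{-k}n_k^{1/p'}$ for every $k$, and the right-hand side tends to infinity.
\end{proof}

\end{document}
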